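\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Ni}{\mathbb{N}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\gota}{\mathfrak{a}}
\newcommand{\gotb}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Dirichlet-to-Neumann operators on $C^{1+\kappa}$-domains:
Poisson bounds from a barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of ter Elst and Ouhabaz on Poisson bounds
for the Dirichlet-to-Neumann semigroup. The setting is a bounded
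$C^{1+\kappa}$-domain, real symmetric H\"older coefficients and a bounded
potential of arbitrary sign. The classical Schauder estimate shows that
$(r^d+|z-w|^d)^{-1}$ is a barrier for the semigroup. An induction over dyadic
times then turns the on-diagonal bound into the Poisson bound.
No commutator estimates, singular integrals or Green function bounds are needed.
\end{abstract}

\tableofcontents

\section{Introduction}\label{S1}

Fix $d\ge2$ and a bounded connected Lipschitz domain $\Omega\subset\Ri^d$.
Its boundary $\Gamma$ carries the surface measure. Let $C=(c_{kl})$ be a bounded,
real symmetric and uniformly elliptic matrix function on $\Omega$.
Write $\ca=-\divv C\nabla$ and let $A_D$ be the Dirichlet realisation of $\ca$ in
$L_2(\Omega)$. If $V\in L_\infty(\Omega,\Ri)$ and $0\notin\sigma(A_D+V)$, then for
each $\varphi\in H^{1/2}(\Gamma)$ the problem
\[
(\ca+V)u=0,\qquad \Tr u=\varphi
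\]
has exactly one weak solution $u\in W^{1,2}(\Omega)$. The Dirichlet-to-Neumann
operator $\cn_V$ sends $\varphi$ to the weak conormal derivative of $u$, provided
that this derivative lies in $L_2(\Gamma)$. It is self-adjoint, bounded below and
has discrete spectrum. We put $S^V_t=e^{-t\cn_V}$ and omit $V$ from $\cn_V$ and
$S^V$ when $V=0$.

For the Laplacian on a half-space the kernel of $S_t$ is the Poisson kernel.
Upper bounds of the same shape on smooth bounded domains were obtained by
ter Elst and Ouhabaz \cite{EO1} and by Gimperlein and Grubb \cite{GG}.
The purpose of this paper is to give a simple proof of the following later
result of ter Elst and Ouhabaz, \cite{EO2} Theorem~1.1.

\begin{thm}\label{tmain}
Let $\kappa\in(0,1)$ and let $\Omega\subset\Ri^d$ be a bounded connected open set
of class $C^{1+\kappa}$. Let the elliptic matrix $C$ be real, symmetric and
H\"older continuous, and let $V\in L_\infty(\Omega,\Ri)$ satisfy
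$0\notin\sigma(A_D+V)$. Write $\lambda_1$ for the smallest eigenvalue of $\cn_V$.
Then $S^V$ has a kernel $K^V$ which satisfies, for some $c>0$,
\[
|K^V_t(z,w)|\le
\frac{c\,(t\wedge1)^{-(d-1)}\,e^{-\lambda_1t}}
     {\displaystyle\Big(1+\frac{|z-w|}{t}\Big)^d}
\]
for all $t>0$ and $z,w\in\Gamma$.
\end{thm}

The proof in \cite{EO2} starts from Gaussian bounds for derivatives of the heat
kernel of $A_D+V$. These give H\"older bounds for mixed second derivatives of the
Green function, and then for the Schwartz kernel of $\cn_V$.
Calder\'on--Zygmund theory extends Shen's commutator theorem \cite{She} from
$L_2$ to $L_p$, and the proof ends with an expansion of the $d$-fold commutators
of $S^V_t$ with Lipschitz functions. In \cite{EO3} the same authors replace Shen's
theorem by a commutator estimate on H\"older spaces and Krein's lemma. This covers
non-symmetric operators and first-order terms as well, but the other steps remain.

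There is also a probabilistic approach when $V=0$. Kajino and Murugan \cite{KM}
and Cao and Chen \cite{CC} prove two-sided heat kernel bounds, relative to harmonic
measure, for boundary traces of reflected diffusions on uniform domains. They
estimate the jump kernel of the trace form and then apply the heat kernel theory of
jump processes, for which see \cite{CKW}. For general $V$ the semigroup $S^V$ need
not be positive \cite{Dan}.

Our proof is based on the functions
\begin{equation}\label{erho}
\rho_{w,r}(x)=\frac1{r^d+|x-w|^d},\qquad w\in\Gamma,\ r\in(0,1],
\end{equation}
and the norms $\|\varphi\|_{w,r}=\|\varphi/\rho_{w,r}\|_{L_\infty(\Gamma)}$.
We show that $|\cn\rho_{w,r}|\le c\,r^{-1}\rho_{w,r}$ and that $\cn_V-\cn$ has
norm at most $c\,r^{-1}$ for $\|\cdot\|_{w,r}$. Since $S$ is positive, this gives
\[
\|S^V_t\varphi\|_{w,r}\le e^{\omega t/r}\,\|\varphi\|_{w,r}.
\]
Now take $r=Lt$ with $L$ large, and let $\varphi$ approximate the point mass
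at~$w$. The Poisson bound says that $\|S^V_t\varphi\|_{w,Lt}$ is at most a multiple
of $t$, so it allows a factor $2$ when $t$ is doubled. The weighted estimate costs
only a factor $\frac32$. The difference pays for the change of the weight, which
is controlled by the on-diagonal bound.

The only regularity theorem that we use is the $C^{1+\kappa}$-estimate of Schauder
theory, as found in \cite{GT}. No result of \cite{EO1,EO2,EO3} is assumed. We do not
recover the Gaussian bounds and commutator estimates of those papers, which have
an interest of their own.

Several ingredients have earlier sources. The duality formula (\ref{edual}) and
the decomposition of $\cn_V$ in Corollary~\ref{cQ} appear in \cite{EO2}
Section~5, and we reprove them. Weighted norms are the basis of Davies' method
\cite{Dav}. Weights with power decay, together with pointwise bounds for their
fractional Laplacian, were used by Bonforte and V\'azquez \cite{BV} Section~2.
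The on-diagonal bound is obtained by the argument of Nash \cite{Nas}.
What we add is the barrier estimate for the Dirichlet-to-Neumann operator in
Section~\ref{S4} and the doubling argument in Section~\ref{S5}.

\subsection*{Notation}
The hypotheses of Theorem~\ref{tmain} are in force from now on. After decreasing
$\kappa$ we may suppose that $c_{kl}\in C^\kappa(\overline\Omega)$. All operators
are real, so we work with real-valued functions. Since $0\notin\sigma(A_D)$,
every statement about $V$ also holds for the zero potential.

Constants depend only on $\Omega$, $C$ and $V$, and $a\lesssim b$ means that
$a\le c\,b$ for such a constant. We set $\Omega(x,R)=\Omega\cap B(x,R)$ and
$\Gamma(z,R)=\Gamma\cap B(z,R)$. The symbols $\|\cdot\|_p$ and
$\|\cdot\|_{p\to q}$ refer to the Lebesgue spaces on $\Gamma$. A function on
$\Ri^d$ and its restriction to $\Gamma$ have the same name.

\section{Preliminaries and elliptic estimates}\label{S2}

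This section contains standard material. As in every bounded connected Lipschitz
domain,
\begin{equation}\label{egeom}
R^d\lesssim|\Omega(x,R)|,\qquad R^d\lesssim|B(z,R)\setminus\Omega|,\qquad
R^{d-1}\lesssim|\Gamma(z,R)|\lesssim R^{d-1}
\end{equation}
for all $x\in\overline\Omega$, $z\in\Gamma$ and $R\in(0,1]$. Moreover, any
$x,y\in\overline\Omega$ are joined through $\Omega$ by a path of length
$\lesssim|x-y|$. The trace has kernel $W^{1,2}_0(\Omega)$ and maps
$W^{1,2}(\Omega)$ continuously onto the space $H^{1/2}(\Gamma)$ with norm given by
\[
\|\varphi\|_{H^{1/2}}^2=\|\varphi\|_2^2+
\int_\Gamma\int_\Gamma\frac{|\varphi(z)-\varphi(w)|^2}{|z-w|^d}\,dz\,dw,
\]
see \cite{Gag}. Lipschitz functions are dense in this space.

For $u,v\in W^{1,2}(\Omega)$ put
\[
\gota_V(u,v)=\int_\Omega C\nabla u\cdot\nabla v+\int_\Omega V\,u\,v.
\]
The equation $(\ca+V)u=f$ means that $\gota_V(u,v)=\int_\Omega fv$ for all
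$v\in W^{1,2}_0(\Omega)$. By the Fredholm alternative $\ca+V$ is an isomorphism
from $W^{1,2}_0(\Omega)$ onto its dual. Hence each $\varphi\in H^{1/2}(\Gamma)$
has a unique {\bf harmonic lifting} $\gamma_V\varphi\in W^{1,2}(\Omega)$ with
$(\ca+V)\gamma_V\varphi=0$ and $\Tr\gamma_V\varphi=\varphi$. It depends
continuously on $\varphi$. The function $\gamma_0\varphi-\gamma_V\varphi$ has zero
trace and is mapped to $V\gamma_0\varphi$ by $\ca+V$, so
\begin{equation}\label{egamma}
\gamma_0\varphi-\gamma_V\varphi=(A_D+V)^{-1}(V\gamma_0\varphi).
\end{equation}

By definition, $\varphi\in D(\cn_V)$ and $\cn_V\varphi=\psi\in L_2(\Gamma)$ if
$\gota_V(\gamma_V\varphi,v)=\int_\Gamma\psi\Tr v$ for all $v\in W^{1,2}(\Omega)$.
The left hand side depends on $v$ only through $\Tr v$. So $\cn_V$ is the operator
associated with the form
\[
\gotb_V(\varphi,\psi)=\gota_V(\gamma_V\varphi,\gamma_V\psi),
\qquad\varphi,\psi\in H^{1/2}(\Gamma).
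\]
Since $\|\nabla u\|_{L_2(\Omega)}+\|\Tr u\|_2$ is an equivalent norm on
$W^{1,2}(\Omega)$, one has
\begin{equation}\label{etrace}
\|\varphi\|_{H^{1/2}}^2\lesssim\gotb_0(\varphi,\varphi)+\|\varphi\|_2^2,
\end{equation}
and $\gotb_0$ is closed. Dirichlet's principle gives
\[
\gotb_0(|\varphi|,|\varphi|)\le\gota_0(|\gamma_0\varphi|,|\gamma_0\varphi|)
=\gotb_0(\varphi,\varphi).
\]
Therefore $S$ preserves positivity, by the first Beurling--Deny criterion
(\cite{Ouh} Chapter~2). So does $\gamma_0$, by the weak maximum principle
(\cite{GT} Theorem~8.1).

We use the Schauder estimate in the following form.

\begin{thm}\label{tschauder}
Let $f\in L_\infty(\Omega)$, $g\in C^2(\Ri^d)$ and $u\in W^{1,2}(\Omega)$ satisfy
$(\ca+V)u=f$ and $\Tr u=g$. Then $u\in C^1(\overline\Omega)$ and
\[
R\,|\nabla u(x)|\lesssim\|u\|_{L_\infty(\Omega(x,R))}+E(x,R)
\]
for all $x\in\overline\Omega$ and $R\in(0,1]$, where
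\[
E(x,R)=R^2\,\|f\|_{L_\infty(\Omega(x,R))}
+\sum_{j=0}^2R^j\,\|\nabla^jg\|_{L_\infty(B(x,R))}.
\]
\end{thm}

This is a rescaling of \cite{GT} Corollary~8.36. That result applies to a weak
solution of $(\ca+V)v=f_0+\divv F$ on the unit ball, or on the unit half-ball with
$v=0$ on the flat part. It bounds the $C^{1+\kappa}$-norm of $v$ on the concentric
(half-)ball of radius $\frac12$ by a multiple of
$\|v\|_{L_\infty}+\|f_0\|_{L_\infty}+\|F\|_{C^\kappa}$. The constant depends only
on $d$, $\kappa$, the ellipticity constant and upper bounds for
$\|C\|_{C^\kappa}$ and $\|V\|_{L_\infty}$. One takes $v=u-g$, $f_0=f-Vg$ and
$F=C\nabla g$, flattens $\Gamma$ in one of finitely many charts and dilates to unit
size. The dilation does not increase the norms of the coefficients.

By a familiar argument the supremum of $u$ can be replaced by an average.

\begin{cor}\label{cschauder}
Let $u$ and $E$ be as in Theorem~\ref{tschauder}. Then
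\[
\|u\|_{L_\infty(\Omega(z,R/2))}+R\,|\nabla u(z)|
\lesssim R^{-d}\,\|u\|_{L_1(\Omega(z,R))}+E(z,R)
\]
for all $z\in\Gamma$ and $R\in(0,1]$.
\end{cor}
\begin{proof}
Write $E=E(z,R)$. Choose $x\in\overline\Omega\cap B(z,R)$ which maximises
$(R-|x-z|)^d\,|u(x)|$ and put $s=\frac14(R-|x-z|)$. Then $|u|\le2^d|u(x)|$ on
$\Omega(x,2s)$. So $s\,|\nabla u|\lesssim|u(x)|+E$ on $\Omega(x,s)$ by
Theorem~\ref{tschauder}. Integration along paths gives a constant
$\varepsilon\in(0,1)$ such that $|u(x)-u(y)|\le\frac12(|u(x)|+E)$, and hence
$|u(x)|\le2|u(y)|+E$, for all $y\in\Omega(x,\varepsilon s)$. Averaging over $y$
and using the choice of $x$ we obtain
\[
(R/2)^d\,\|u\|_{L_\infty(\Omega(z,R/2))}\le(4s)^d\,|u(x)|
\lesssim\|u\|_{L_1(\Omega(z,R))}+R^dE.
\]
The gradient bound follows from Theorem~\ref{tschauder} with centre $z$ and
radius $R/2$.
\end{proof}

For $u\in C^1(\overline\Omega)$ define $\partial_\nu u=n\cdot C\nabla u\in C(\Gamma)$,
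where $n$ is the outward unit normal. Green's formula holds without second
derivatives.

\begin{lemma}\label{lgreen}
If $u\in C^1(\overline\Omega)$ and $(\ca+V)u=f\in L_2(\Omega)$, then
\[
\gota_V(u,v)=\int_\Omega f\,v+\int_\Gamma(\partial_\nu u)\Tr v
\]
for all $v\in W^{1,2}(\Omega)$.
\end{lemma}
\begin{proof}
By density and a partition of unity it suffices to consider smooth $v$ supported
in an open set in which, after a rotation, $\Omega$ is given by $x_d>\theta(x')$
with $\theta\in C^1$. Test the equation with $\eta_\varepsilon v\in W^{1,2}_0(\Omega)$,
where $\eta_\varepsilon(x)=1\wedge\varepsilon^{-1}(x_d-\theta(x'))$.
The term which contains $\nabla\eta_\varepsilon$ is
\[
\frac1\varepsilon\int_{\{0<x_d-\theta(x')<\varepsilon\}}
v\;C\nabla u\cdot(-\nabla\theta,1).
\]
Its integrand is uniformly continuous, so it tends to
$-\int_\Gamma(\partial_\nu u)\,v$ as $\varepsilon\downarrow0$.
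Dominated convergence applies to the other terms.
\end{proof}

\section{Estimates for the harmonic lifting}\label{S3}

In this section we estimate $\gamma_V$ by duality. Let $f\in L_\infty(\Omega)$ and
$\varphi\in H^{1/2}(\Gamma)$. Then $v=(A_D+V)^{-1}f$ belongs to
$C^1(\overline\Omega)$ by Theorem~\ref{tschauder}, and
$\gota_V(v,\gamma_V\varphi)=0$ because $\Tr v=0$. So Lemma~\ref{lgreen} gives
\begin{equation}\label{edual}
\int_\Omega f\,\gamma_V\varphi=-\int_\Gamma\varphi\;\partial_\nu(A_D+V)^{-1}f .
\end{equation}

\begin{lemma}\label{lL2}
The map $\gamma_V$ has a bounded extension from $L_2(\Gamma)$ to $L_2(\Omega)$.
\end{lemma}
\begin{proof}
By (\ref{egamma}) it is enough to treat $\gamma_0$. Let $\varphi$ be Lipschitz.
For each rational $a$ one has $2a\varphi-a^2\le\varphi^2$, and hence
$2a\,\gamma_0\varphi-a^2\le\gamma_0(\varphi^2)$. The supremum over $a$ gives
$(\gamma_0\varphi)^2\le\gamma_0(\varphi^2)$. Finally,
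$\int_\Omega\gamma_0(\varphi^2)\lesssim\|\varphi\|_2^2$ by (\ref{edual}) with
$V=0$ and $f=1$.
\end{proof}

We keep the notation $\gamma_V$ for the extension. By density, $\gamma_0$ is still
positive, and (\ref{egamma}) and (\ref{edual}) hold for all $\varphi\in L_2(\Gamma)$.

\begin{cor}\label{cQ}
One has $\cn_V=\cn+Q$, where $Q$ is the bounded operator on $L_2(\Gamma)$ given by
$Q\varphi=\gamma_V^*(V\gamma_0\varphi)$.
\end{cor}
\begin{proof}
Let $\varphi,\psi\in H^{1/2}(\Gamma)$. The two liftings of a function differ by an
element of $W^{1,2}_0(\Omega)$, so
\begin{align*}
\gotb_V(\varphi,\psi)=\gota_V(\gamma_0\varphi,\gamma_V\psi)
&=\gota_0(\gamma_0\varphi,\gamma_V\psi)
  +\int_\Omega V\,(\gamma_0\varphi)\,\gamma_V\psi\\
&=\gotb_0(\varphi,\psi)+\int_\Gamma(Q\varphi)\,\psi.\qedhere
\end{align*}
\end{proof}

The next bound takes the place of all pointwise estimates for the Green function.

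\begin{prop}\label{pL1}
For all $\varphi\in L_2(\Gamma)$, $z\in\Gamma$ and $R\in(0,1]$ one has
\[
\|\gamma_V\varphi\|_{L_1(\Omega(z,R))}\lesssim R\,\|\varphi\|_1 .
\]
\end{prop}
\begin{proof}
Let $y\in\Gamma$ and $u\in W^{1,2}_0(\Omega)$. By (\ref{egeom}) the zero extension
of $u$ vanishes on a fixed proportion of $B(y,R)$. The Poincar\'e inequality on
this ball therefore gives
\begin{equation}\label{epoinc}
\|u\|_{L_1(\Omega(y,R))}\lesssim R\,\|\nabla u\|_{L_1(\Omega(y,R))}
\lesssim R^{1+d/2}\,\|u\|_{W^{1,2}(\Omega)} .
\end{equation}
Put $f=\one_{\Omega(z,R)}\sgn(\gamma_V\varphi)$ and $v=(A_D+V)^{-1}f$.
By (\ref{epoinc}) with $y=z$, the norm of $f$ in the dual of $W^{1,2}_0(\Omega)$
is $\lesssim R^{1+d/2}$. Hence $\|v\|_{W^{1,2}(\Omega)}\lesssim R^{1+d/2}$.
A second use of (\ref{epoinc}) gives $\|v\|_{L_1(\Omega(y,R))}\lesssim R^{d+2}$ for
every $y\in\Gamma$. Since $|f|\le1$, Corollary~\ref{cschauder} with $g=0$ shows that
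$|\nabla v(y)|\lesssim R$ for every $y\in\Gamma$. Now apply (\ref{edual}).
\end{proof}

\section{The barrier and weighted $L_\infty$-estimates}\label{S4}

Let $w\in\Gamma$ and $r\in(0,1]$, and write $\rho=\rho_{w,r}$ for the function
in (\ref{erho}). No constant below depends on $w$ or $r$. Since $d\ge2$, one has
$\rho\in C^2(\Ri^d)$. Moreover,
\begin{equation}\label{erho2}
|\nabla^j\rho(x)|\lesssim(r+|x-w|)^{-d-j}\quad(j=0,1,2)
\qquad\text{and}\qquad\|\rho\|_1\lesssim r^{-1}.
\end{equation}
The first bound follows by differentiation. For the second, a dyadic decomposition
around $w$ and (\ref{egeom}) give
$\|\rho\|_1\lesssim\sum_{k\ge0}(2^kr)^{d-1}(2^kr)^{-d}$.

\begin{prop}\label{pbarrier}
There is a constant $c>0$ with the following properties.
\begin{itemize}
\item[\rm(a)] $\rho\in D(\cn)$ and $|\cn\rho|\le c\,r^{-1}\rho$.
\item[\rm(b)] If $\varphi\in L_\infty(\Gamma)$ and $|\varphi|\le\rho$, then
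$|Q\varphi|\le c\,r^{-1}\rho$.
\end{itemize}
\end{prop}
\begin{proof}
Let $z\in\Gamma$ and set
\[
R=\frac{r+|z-w|}{2+\diam\Omega}\in(0,1].
\]
Then $r\lesssim R$ and $R^{-d}\lesssim\rho(z)$. Also $r+|x-w|\ge R$ for all
$x\in B(z,R)$, so that $R^j|\nabla^j\rho|\lesssim R^{-d}$ on $B(z,R)$ for $j=0,1,2$.

`(a)'. Let $h=\gamma_0\rho$. Theorem~\ref{tschauder} and Lemma~\ref{lgreen} show
that $h\in C^1(\overline\Omega)$, $\rho\in D(\cn)$ and $\cn\rho=\partial_\nu h$.
By Corollary~\ref{cschauder}, Proposition~\ref{pL1} and (\ref{erho2}),
\begin{equation}\label{eh}
\|h\|_{L_\infty(\Omega(z,R/2))}+R\,|\nabla h(z)|
\lesssim R^{1-d}\,\|\rho\|_1+R^{-d}\lesssim r^{-1}R^{1-d}.
\end{equation}
Hence $|\partial_\nu h(z)|\lesssim r^{-1}R^{-d}\lesssim r^{-1}\rho(z)$.

`(b)'. Put $f=V\gamma_0\varphi$ and $v=(A_D+V)^{-1}f$. The positivity of $\gamma_0$
gives $|f|\lesssim h$, so $f$ is bounded. Then
$Q\varphi=\gamma_V^*f=-\partial_\nu v$ by (\ref{edual}). Next,
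$v=\gamma_0\varphi-\gamma_V\varphi$ by (\ref{egamma}), and Proposition~\ref{pL1}
applies to both terms. So Corollary~\ref{cschauder} with radius $R/2$, together
with (\ref{erho2}) and (\ref{eh}), gives
\[
R\,|\nabla v(z)|
\lesssim R^{1-d}\,\|\varphi\|_1+R^2\,\|h\|_{L_\infty(\Omega(z,R/2))}
\lesssim r^{-1}R^{1-d}.
\]
As before, $|\partial_\nu v(z)|\lesssim r^{-1}\rho(z)$.
\end{proof}

\begin{cor}\label{cweight}
There is a constant $\omega>0$ such that
\[
\|S^V_t\varphi\|_{w,r}\le e^{\omega t/r}\,\|\varphi\|_{w,r}
\]
for all $t>0$, $w\in\Gamma$, $r\in(0,1]$ and $\varphi\in L_\infty(\Gamma)$.
\end{cor}
\begin{proof}
Since $S$ is positive, Proposition~\ref{pbarrier}(a) gives
\[
\frac{d}{dt}\,e^{-ct/r}S_t\rho=-e^{-ct/r}\,S_t(\cn\rho+c\,r^{-1}\rho)\le0
\]
in $L_2(\Gamma)$. So $|S_t\varphi|\le S_t\rho\le e^{ct/r}\rho$ whenever
$|\varphi|\le\rho$. For such $\varphi$ also $|e^{-tQ}\varphi|\le e^{ct/r}\rho$, by
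Proposition~\ref{pbarrier}(b) and the exponential series. Consequently
\[
|(S_{t/k}\,e^{-tQ/k})^k\varphi|\le e^{2ct/r}\rho
\]
for all $k\in\Ni$. By Corollary~\ref{cQ} and Trotter's product formula,
$(S_{t/k}\,e^{-tQ/k})^k\varphi\to S^V_t\varphi$ in $L_2(\Gamma)$.
This proves the corollary with $\omega=2c$.
\end{proof}

\section{Proof of the Poisson bounds}\label{S5}

We first prove the on-diagonal bound. The argument is the same for all $d\ge2$.

\begin{lemma}\label{lnash}
For all $t>0$ one has
$\|S^V_t\|_{1\to\infty}\lesssim(t\wedge1)^{-(d-1)}\,e^{-\lambda_1t}$.
\end{lemma}
\begin{proof}
Let $\psi\in H^{1/2}(\Gamma)$ and $r\in(0,1]$. Integrate the inequality
\[
\psi(z)^2\le|\psi(z)-\psi(w)|^2+2\,|\psi(z)|\,|\psi(w)|
\]
over all $(z,w)\in\Gamma\times\Gamma$ with $|z-w|<r$. By (\ref{egeom}) this gives
$r^{d-1}\|\psi\|_2^2\lesssim r^d\|\psi\|_{H^{1/2}}^2+\|\psi\|_1^2$.
Hence (\ref{etrace}) and Corollary~\ref{cQ} provide a constant $c_1\ge1$ with
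\[
\|\psi\|_2^2\le
c_1r\,\Big(\gotb_V(\psi,\psi)+(1+\|Q\|_{2\to2})\,\|\psi\|_2^2\Big)
+c_1r^{-(d-1)}\,\|\psi\|_1^2 .
\]
Put $t_0=(1+\|Q\|_{2\to2})^{-1}$. For $t\in(0,t_0]$ choose $r=t/(c_1d)$.
The coefficient of $\|\psi\|_2^2$ on the right is then at most $\frac12$.
Absorbing this term we find a constant $c_2$ such that
\begin{equation}\label{enash}
d\,\|\psi\|_2^2-2t\,\gotb_V(\psi,\psi)\le c_2\,t^{-(d-1)}\,\|\psi\|_1^2 .
\end{equation}

Let $\varphi\in L_2(\Gamma)$. Corollary~\ref{cweight} with $r=1$ shows that
$\|S^V_t\|_{\infty\to\infty}\lesssim1$ for $t\le1$. So
$\|S^V_t\varphi\|_1\lesssim\|\varphi\|_1$ for these $t$, by self-adjointness.
Now (\ref{enash}) with $\psi=S^V_t\varphi$ gives
\[
\frac{d}{dt}\Big(t^d\,\|S^V_t\varphi\|_2^2\Big)
=t^{d-1}\Big(d\,\|\psi\|_2^2-2t\,\gotb_V(\psi,\psi)\Big)\lesssim\|\varphi\|_1^2
\]
on $(0,t_0]$. Therefore
$\|S^V_t\|_{2\to\infty}^2=\|S^V_t\|_{1\to2}^2\lesssim t^{-(d-1)}$ for $t\le t_0$.
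For arbitrary $t>0$ take $s=t_0\wedge\frac t2$ and use
\[
\|S^V_t\|_{1\to\infty}\le
\|S^V_s\|_{2\to\infty}\;e^{-\lambda_1(t-2s)}\;\|S^V_s\|_{1\to2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmain}]
By Lemma~\ref{lnash} and the Dunford--Pettis theorem, $S^V_t$ has a measurable
kernel with
\begin{equation}\label{ediag}
|K^V_t(z,w)|\lesssim(t\wedge1)^{-(d-1)}\,e^{-\lambda_1t}.
\end{equation}
Let $\omega$ be as in Corollary~\ref{cweight} and fix $L\ge1$ with
$e^{\omega/L}\le\frac32$. If $t\ge1/L$, then $|z-w|/t\le L\diam\Omega$ and
(\ref{ediag}) is already the required bound. So suppose that $t<1/L$.

Let $w\in\Gamma$, $k\in\Ni$ and $\varepsilon=2^{-k}t$. Define
\[
\varphi=\frac{\one_{\Gamma(w,\varepsilon)}}{|\Gamma(w,\varepsilon)|}
\qquad\text{and}\qquad
m(s)=\frac1s\,\|S^V_s\varphi\|_{w,Ls}\quad(0<s\le t).
\]
We bound $m(t)$ by induction over the times
$\varepsilon,2\varepsilon,\ldots,2^k\varepsilon=t$. At the first of these,
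Corollary~\ref{cweight} and (\ref{egeom}) give
\[
m(\varepsilon)\le\frac3{2\varepsilon}\,\|\varphi\|_{w,L\varepsilon}
\le\frac32\,\frac{(L^d+1)\,\varepsilon^{d-1}}{|\Gamma(w,\varepsilon)|}\le c_3 .
\]
Next let $2s\le t$. The definition of the norms shows that
$\|\psi\|_{w,2r}\le\|\psi\|_{w,r}+(2r)^d\|\psi\|_\infty$. Moreover,
$\|S^V_s\varphi\|_\infty\lesssim s^{-(d-1)}$ by Lemma~\ref{lnash}, because
$\|\varphi\|_1=1$. Applying Corollary~\ref{cweight} to $S^V_s\varphi$ we obtain
\begin{align*}
2s\,m(2s)=\|S^V_sS^V_s\varphi\|_{w,2Ls}
&\le\tfrac32\,\|S^V_s\varphi\|_{w,2Ls}\\
&\le\tfrac32\,\Big(s\,m(s)+(2Ls)^d\,\|S^V_s\varphi\|_\infty\Big)
\le\tfrac32\,s\,\big(m(s)+c_4\big).
\end{align*}
Here $c_3$ and $c_4$ do not depend on $s$, $t$, $w$ or $k$. Thus
$m(2s)\le\frac34(m(s)+c_4)$, and by induction $m(t)\le M:=\max(c_3,3c_4)$.
Since $L\ge1$, it follows that
\begin{equation}\label{eaverage}
\bigg|\frac1{|\Gamma(w,2^{-k}t)|}\int_{\Gamma(w,2^{-k}t)}K^V_t(z,y)\,dy\bigg|
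\le\frac{M\,t}{t^d+|z-w|^d}
\end{equation}
for a.e.\ $z\in\Gamma$.

By Fubini's theorem, for a.e.\ $z$ the bound (\ref{eaverage}) holds for a.e.\ $w$
and all $k$. Let $k\to\infty$. Lebesgue's differentiation theorem, which is valid
on $\Gamma$ by (\ref{egeom}), gives
\[
|K^V_t(z,w)|\le\frac{M\,t}{t^d+|z-w|^d}
\le\frac{2^{d-1}M\,t^{-(d-1)}}{\displaystyle\Big(1+\frac{|z-w|}t\Big)^d}
\]
for a.e.\ $(z,w)$. After changing $K^V_t$ on a null set this holds everywhere.
Finally $1\le e^{|\lambda_1|}e^{-\lambda_1t}$ because $t\le1$, and the theorem follows.
\end{proof}

\end{document}
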